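\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs, amsmath}
\usepackage{fullpage, bbm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\one}{\mathbbm{1}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{problem}[equation]{Problem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[A sharp degree bound and universal derivations]{A sharp degree bound for multiarrangements\\ and universal derivations}
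\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C35, 32S22, 14N20}
\keywords{Multiarrangement, logarithmic derivation, universal derivation, balanced multiplicity}

\begin{abstract}
Abe, Maehara, R\"ohrle, and Wiesner characterized the universal derivations of a multiarrangement $(\A,m)$ by a freeness condition together with a criticality condition. We show that both can be dispensed with. In any rank $\ell$, a homogeneous derivation $\theta\in D(\A,m+\one)$ which annihilates none of the defining forms of $\A$ has degree at least $|m|/\ell+1$, and it is universal precisely when equality holds. This extends Abe's bound for $2$-multiarrangements to all ranks, and it gives an existence criterion which makes no reference to exponents. We deduce that universality passes to irreducible localizations and to restrictions, and we find all universal derivations on braid arrangements.
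\end{abstract}

\maketitle

\section{Introduction}

Multiarrangements entered the study of free hyperplane arrangements through the work of Ziegler \cite{Z}. Their modules of derivations are hard to compute, and even in rank two the exponents are not determined by the combinatorics. One of the few general methods is to obtain a whole basis by differentiating a single vector field. It was devised by Yoshinaga \cite{Y0} for Coxeter arrangements and developed in \cite{AY} and \cite{W}. Abe, R\"ohrle, Stump, and Yoshinaga \cite{ARSY} formulated the underlying notion for arbitrary arrangements.

Let $\A$ be a central essential arrangement in an $\ell$-dimensional vector space $V$ over a field $\K$ of characteristic zero, and let $S=\K[x_1,\dots,x_\ell]$. We write $\alpha_H$ for a linear form defining $H\in\A$. For a multiplicity $m:\A\to\Z_{\ge0}$ we put $|m|=\sum_H m(H)$ and
$$D(\A,m)=\{\theta\in\Der_S\mid \theta(\alpha_H)\in S\alpha_H^{m(H)}\text{ for all }H\in\A\}.$$
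The constant multiplicity $1$ is denoted by $\one$. The degree of a homogeneous derivation is that of its coefficients, and $\nabla_\varphi\theta=\sum_i\varphi(\theta(x_i))\partial_{x_i}$.

\begin{defn}
A homogeneous $\theta\in D(\A,m+\one)$ is \emph{$m$-universal} if $\varphi\mapsto\nabla_\varphi\theta$ is an isomorphism from $\Der_S$ onto $D(\A,m)$.
\end{defn}

Abe, Maehara, R\"ohrle, and Wiesner \cite[Thm.~1.2]{AMRW} proved the following criterion. If $\A$ is irreducible, then $\theta\in D(\A,m+\one)$ of degree $d+1$ is $m$-universal if and only if $(\A,m)$ is free with exponents $(d,\dots,d)$ and $(\A,m+\one)$ is $(d+1)$-critical. The last condition means that $d+1$ is the least degree occurring in $D(\A,m+\one)$, and that no non-zero element of this degree survives when any one multiplicity is raised. So the criterion applies only once the module $D(\A,m)$ is known. In rank two they obtained a numerical criterion \cite[Thm.~1.3]{AMRW}, building on \cite{A} and \cite{AN}.

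Our first result is a numerical criterion in every rank. It appears as the equality case of an optimal inequality.

\begin{theorem}\label{thm:main}
Let $(\A,m)$ be an $\ell$-multiarrangement and let $\theta\in D(\A,m+\one)$ be homogeneous of degree $d+1$. If $\theta(\alpha_H)\neq0$ for all $H\in\A$, then
$$|m|\le \ell d.$$
Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] $\theta$ is $m$-universal;
\item[(2)] $|m|=\ell d$, and $\theta(\alpha_H)\ne0$ for all $H\in\A$.
\end{itemize}
\end{theorem}

Thus freeness is replaced by its consequence $|m|=\ell d$, criticality is replaced by its consequence $\theta(\alpha_H)\neq0$, and irreducibility is not needed. Both conditions in (2) can be read off from $\theta$.

Our second result concerns existence. We call $m$ \emph{balanced} if
$$\ell\,|m_X|\le |m|\codim X\qquad\text{for all }X\in L(\A),$$
where $m_X$ is the restriction of $m$ to $\A_X=\{H\in\A\mid X\subset H\}$. For $\ell=2$ this is the usual condition $2m(H)\le|m|$.

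\begin{theorem}\label{thm:exist}
Let $(\A,m)$ be an $\ell$-multiarrangement.
\begin{itemize}
\item[(1)] Every non-zero homogeneous $\theta\in D(\A,m+\one)$ satisfies
$$\deg\theta\ \ge\ 1+\min_{\{0\}\ne X\in L(\A)}\frac{|m|-|m_X|}{\dim X}.$$
In particular, $\deg\theta\ge |m|/\ell+1$ if $m$ is balanced.
\item[(2)] Suppose that $\A$ is irreducible. An $m$-universal derivation exists if and only if $m$ is balanced, $\ell$ divides $|m|$, and $D(\A,m+\one)_{|m|/\ell+1}\ne(0)$. In that case every non-zero element of this space is $m$-universal.
\end{itemize}
\end{theorem}

Part (2) reduces the existence question to combinatorial inequalities and one explicit system of linear equations. This answers \cite[Problem~5.1]{AMRW}, which asks for a criterion that does not presuppose the exponents. The linear system cannot be replaced by a combinatorial condition, see Example \ref{ex:X3}. For $\ell=2$ the degree bound amounts to Abe's theorem \cite[Thm.~0.1]{A} that the exponents of a balanced $2$-multiarrangement differ by at most $|\A|-2$, see Example \ref{ex:ranktwo}. We are not aware of an earlier version for $\ell\ge3$.

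In \cite[Problem~5.2]{AMRW} it is asked whether universal derivations are inherited by localizations. We settle this, and treat restrictions as well. For $H\in\A$ and $Y\in\A^H$ put
$$m^H(Y)=\begin{cases}|m_Y|/2&\text{if }|\A_Y|\ge3,\\ m(K)&\text{if }\A_Y=\{H,K\}.\end{cases}$$

\begin{theorem}\label{thm:local}
Let $\theta$ be $m$-universal for $\A$.
\begin{itemize}
\item[(1)] If $V\neq X\in L(\A)$ and $\A_X$ is irreducible, then $\A_X$, viewed in $V/X$, admits an $m_X$-universal derivation.
\item[(2)] If $\ell\ge2$ and $H\in\A$, then $\theta|_H$ is $m^H$-universal for $\A^H$. In particular, $\ell\,|m^H|=(\ell-1)|m|$.
\end{itemize}
\end{theorem}

Part (1) fails for reducible localizations, see Example \ref{ex:red}. As an application we classify the universal derivations on braid arrangements. The case of type $A_3$ with a supersolvable multiplicity is \cite[Thm.~1.6]{AMRW}.

\begin{theorem}\label{thm:braid}
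Let $\A$ be the Coxeter arrangement of type $A_\ell$, $\ell\ge2$, with hyperplanes $H_{ij}=\ker(x_i-x_j)$. An $m$-universal derivation exists if and only if there are $a_1,\dots,a_{\ell+1}\in\Z_{\ge0}$ with $m(H_{ij})=a_i+a_j$ for all $i\ne j$.
\end{theorem}

If the Jacobian determinant of $\theta$ is non-zero, then Theorem \ref{thm:main} is immediate from Saito's criterion. The difficulty is to exclude a vanishing Jacobian. In rank two this is easy, since $\theta$ is then a polynomial multiple of a constant vector field. In higher rank, $\theta$ may map $V$ onto a cone which is highly tangent to the hyperplanes of $\A$. We argue by induction on the rank, restricting to every hyperplane and averaging the resulting inequalities by means of a suitable Hermitian metric. The idea of choosing a balanced metric and then comparing with the flats of codimension two is taken from the proof by de Borbon and Panov \cite{BP2} of their Miyaoka--Yau inequality for arrangements \cite{BP1}. We apply it to the polynomials $\theta(\alpha_H)$, filtered by their orders of vanishing.

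The paper is structured as follows. Section \ref{sec:prelim} introduces the setting in which the induction takes place. Theorems \ref{thm:main} and \ref{thm:exist} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:local} in Section \ref{sec:local}. Section \ref{sec:ex} contains the proof of Theorem \ref{thm:braid} and further examples, and Section \ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{OT} for the basic notions. The intersection lattice of $\A$ is $L(\A)$, the restriction to $H\in\A$ is $\A^H$, and $Q(\A,m)=\prod_H\alpha_H^{m(H)}$. A non-empty arrangement is \emph{irreducible} if it is not a disjoint union of two non-empty parts whose defining forms span subspaces of $V^*$ meeting in zero. For $\theta\in\Der_S$ put $\Jac(\theta)=\det(\partial_{x_i}\theta(x_j))$.

\begin{theorem}[Saito's criterion, \cite{Sa}, \cite{Z}]\label{thm:saito}
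For $\theta_1,\dots,\theta_\ell\in D(\A,m)$ the determinant $\det(\theta_i(x_j))$ is divisible by $Q(\A,m)$. These derivations form a basis of $D(\A,m)$ if and only if the quotient is a non-zero constant.
\end{theorem}

If $\theta\in D(\A,m+\one)$, then $\nabla_{\partial_{x_i}}\theta\in D(\A,m)$ for all $i$. So Theorem \ref{thm:saito} gives the following, cf.~\cite[Prop.~2.7]{AMRW}.

\begin{lemma}\label{lem:jac}
Let $\theta\in D(\A,m+\one)$ be homogeneous of degree $d+1$. Then $Q(\A,m)$ divides $\Jac(\theta)$. Further, $\theta$ is $m$-universal if and only if $\Jac(\theta)\neq0$ and $|m|=\ell d$.
\end{lemma}

Our induction does not stay within the class of derivations. We use the following wider class.

\begin{defn}\label{def:system}
A \emph{system of degree $d\ge0$} on $V$ is a finite family $(\alpha_i,g_i,m_i)_{i\in I}$ of pairwise non-proportional non-zero linear forms $\alpha_i$, non-zero forms $g_i\in S_{d+1}$, and integers $m_i\ge0$, such that
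\begin{itemize}
\item[(S1)] $\alpha_i^{m_i+1}$ divides $g_i$ for all $i\in I$;
\item[(S2)] $\dim\Span\{g_j\mid j\in J\}\le\dim\Span\{\alpha_j\mid j\in J\}$ for all $J\subset I$.
\end{itemize}
We write $H_i=\ker\alpha_i$, $|m|=\sum_im_i$, and $W=\Span\{g_i\mid i\in I\}$. The \emph{rank} of the system is $\rho=\dim W$. The system is \emph{dominant} if a basis of $W$ is algebraically independent.
\end{defn}

In characteristic zero, polynomials are algebraically independent if and only if the wedge product of their differentials is non-zero. Every subfamily of a system is a system. If $\theta\in D(\A,m+\one)$ is homogeneous of degree $d+1$, then the triples $(\alpha_H,\theta(\alpha_H),m(H))$ with $\theta(\alpha_H)\ne0$ form a system of degree $d$. Here (S2) holds because $\alpha\mapsto\theta(\alpha)$ is linear.

\begin{lemma}\label{lem:equal}
Suppose that a system of degree $d$ and rank $\rho$ is dominant and that $|m|=\rho d$. Then the $\alpha_i$ span a space of dimension $\rho$, and every element of $W$ is a polynomial in the $\alpha_i$.
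\end{lemma}

\begin{proof}
Let $\omega\ne0$ be the wedge product of the differentials of a basis of $W$. Its coefficients have degree $\rho d$. Up to a scalar, $\omega$ does not depend on the basis, and a basis containing $g_i$ shows that $\alpha_i^{m_i}$ divides $\omega$. Hence $\omega=\big(\prod_i\alpha_i^{m_i}\big)\omega_0$ with $\omega_0$ constant. Evaluating at a general point we see that $\omega_0=dy_1\wedge\dots\wedge dy_\rho$ for some linear forms $y_a$. Each $g\in W$ satisfies $dg\wedge\omega_0=0$, and so lies in $\K[y_1,\dots,y_\rho]$. As $\alpha_i$ divides $g_i$, it lies in the span of the $y_a$. By (S2) the $\alpha_i$ span all of this space.
\end{proof}

The next lemma is a standard case of the Kempf--Ness theorem, cf.~\cite[\S2.2]{BP2}. We include a proof because our vectors may be proportional.

\begin{lemma}\label{lem:frame}
Let $g_i$ $(i\in I)$ be finitely many non-zero vectors in a complex vector space $W$ of dimension $\rho$, with weights $m_i>0$, and put $\kappa=\sum_im_i/\rho$. Suppose that
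$$w(U):=\sum_{g_i\in U}m_i<\kappa\dim U$$
for all subspaces $0\neq U\subsetneq W$. Then $W$ has a Hermitian inner product such that $\sum_im_iP_i=\kappa\cdot\mathrm{id}_W$, where $P_i$ is the orthogonal projection onto $\C g_i$.
\end{lemma}

\begin{proof}
Fix a reference inner product, and consider $\Psi(h)=\sum_im_i\log h(g_i,g_i)$ on the inner products $h$ of determinant one. Each such $h$ is diagonal in some reference-orthonormal basis $u_1,\dots,u_\rho$, with entries $e^{\lambda_1}\le\dots\le e^{\lambda_\rho}$ and $\sum_a\lambda_a=0$.

Take a sequence of such $h$ with $\lambda_\rho-\lambda_1\to\infty$, along which the bases converge. Let $U_a$ be the span of the first $a$ vectors of the limit basis, and let $a(i)$ be minimal with $g_i\in U_{a(i)}$. The coefficient of $u_{a(i)}$ in $g_i$ has a non-zero limit. So, for some constant $C$,
$$\Psi(h)+C\ \ge\ \sum_im_i\lambda_{a(i)}=\sum_{a=1}^{\rho-1}(\lambda_{a+1}-\lambda_a)\big(\kappa a-w(U_a)\big)\longrightarrow\infty .$$
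Hence $\Psi$ attains a minimum. Differentiating there gives $\sum_im_i\tr(AP_i)=0$ for every traceless self-adjoint operator $A$. Thus $\sum_im_iP_i$ is a scalar, and its trace is $\kappa\rho$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:exist}}\label{sec:proof}

Both theorems follow from the next statement.

\begin{theorem}\label{thm:system}
Every system of degree $d$ and rank $\rho$ satisfies $|m|\le\rho d$. If equality holds, then the system is dominant.
\end{theorem}

The coefficients of a system generate a subfield of $\K$ which embeds into $\C$. Linear dependence, divisibility, and dominance are unaffected by field extensions. So we may assume $\K=\C$ until Theorem \ref{thm:system} is proved.

We first explain how a system induces systems of smaller rank on a subspace. Let $\emptyset\ne J\subset I$ be such that $U=\Span\{g_j\mid j\in J\}$ and $\Span\{\alpha_j\mid j\in J\}$ have the same dimension $r$. Put $X=\bigcap_{j\in J}H_j$. By (S2),
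\begin{equation}\label{eq:inU}
X\subset H_k\quad\Longrightarrow\quad g_k\in U.
\end{equation}
Choose coordinates $(y,x)$ on $V$ such that $X=\{y_1=\dots=y_r=0\}$. For a polynomial $g\ne0$, let $\ini(g)$ be its homogeneous component of lowest degree in $y$, and let $\ord_Xg$ be this degree. Put
$$F^j=\{g\in W\mid \ord_Xg\ge j\},\qquad \rho_j=\dim F^j/F^{j+1},$$
where $\ord_X0=\infty$. Fix $e\ge1$ with $U\subset F^e$. Note that $e\le d+1$.

Let $Z$ be a hyperplane of $X$ of the form $X\cap H_k$, defined in $X$ by the linear form $\alpha_Z\in\C[x]$. Put
$$I_Z=\{k\in I\mid Z\subset H_k\},\quad W_Z=\Span\{g_k\mid k\in I_Z\},\quad j(Z)=\max\{j\mid W_Z\subset F^j\}.$$
By (S2) we have $\dim W_Z/U\le1$. Suppose that $j(Z)<e$. Then all elements of $W_Z\setminus U$ have order $j(Z)$, and their initial forms are proportional. We define $\tau(Z)$ by requiring that $\alpha_Z^{\tau(Z)+1}$ be the exact power of $\alpha_Z$ dividing these initial forms. There is some $k\in I_Z$ with $g_k\notin U$. By \eqref{eq:inU}, $\ini(\alpha_k)$ is a multiple of $\alpha_Z$, and it divides $\ini(g_k)$. Hence $\tau(Z)\ge0$.

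\begin{lemma}\label{lem:restrict}
Suppose that $d\ge1$ and that Theorem \ref{thm:system} holds for all systems of rank less than $\rho$. Then, with the notation above,
$$\sum_{Z:\ j(Z)<e}\tau(Z)\ \le\ d\cdot\dim W/F^e .$$
If equality holds, then $F^1=F^e$, and the space $W|_X$ of restrictions to $X$ has an algebraically independent basis.
\end{lemma}

\begin{proof}
Fix $j<e$. For each $Z$ with $j(Z)=j$ choose $k(Z)\in I_Z$ with $g_{k(Z)}\notin U$. Substitute the same general constants for $y$ in all the $\ini(g_{k(Z)})$. This gives non-zero forms $b_Z\in\C[x]$ of degree $d+1-j$, and $b_Z$ is divisible by $\alpha_Z^{\tau(Z)+1}$.

Let $\mathcal Z$ be any set of such $Z$. The span of the $b_Z$ with $Z\in\mathcal Z$ is a quotient of the image in $F^j/F^{j+1}$ of the span of the corresponding $g_{k(Z)}$. Since $U\subset F^{j+1}$, its dimension is at most
\begin{align*}
\dim\big(U+\Span\{g_{k(Z)}\mid Z\in\mathcal Z\}\big)-r&\le\dim\Span\{y_1,\dots,y_r,\alpha_{k(Z)}\mid Z\in\mathcal Z\}-r\\
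&=\dim\Span\{\alpha_Z\mid Z\in\mathcal Z\}.
\end{align*}
So the triples $(\alpha_Z,b_Z,\tau(Z))$ with $j(Z)=j$ form a system of degree $d-j$ on $X$. Its rank is at most $\rho_j\le\rho-r<\rho$. Therefore
$$\sum_{Z:\ j(Z)<e}\tau(Z)\le\sum_{j<e}(d-j)\rho_j\le d\cdot\dim W/F^e.$$
If the outer terms agree, then $\rho_j=0$ for $0<j<e$. Moreover, the system for $j=0$ then has total multiplicity $d\rho_0$. So it has rank $\rho_0=\dim W|_X$ and is dominant.
\end{proof}

We mostly use this construction for $J=\{i\}$ and $1\le e\le m_i$. In that case we write $F_i^j$, $j_i(Z)$, and $\tau_i(Z)$. Thus $F_i^j$ consists of the elements of $W$ divisible by $\alpha_i^j$, and $Z\subset H_i$ is an intersection of codimension two. The objects $I_Z$ and $W_Z$ do not depend on the choice of $i\in I_Z$. We set
$$m_i'(Z)=\max\{m_i-j_i(Z),\,0\}\qquad(i\in I_Z).$$
This is the number of $e\in\{1,\dots,m_i\}$ with $j_i(Z)<e$. The number $\tau_i(Z)$ is defined whenever $m_i'(Z)>0$. In the sums below, terms with $m'_i(Z)=0$ are omitted.

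The following estimate in codimension two is the key step.

\begin{lemma}\label{lem:local}
Equip $W$ with any Hermitian inner product, scale the $g_i$ to be unit vectors, and put $c_{ik}=|\langle g_i,g_k\rangle|$. Let $Z$ be an intersection of codimension two, and abbreviate $m_i'=m_i'(Z)$. Then
$$\sum_{i\in I_Z}m_i'\Big(\tau_i(Z)-\sum_{k\in I_Z}m_k(1-c_{ik}^2)\Big)\ \ge\sum_{\substack{i,k\in I_Z\\ i\ne k}}m_i'(m_k-m_k')\,c_{ik}^2\ \ge\ 0 .$$
\end{lemma}

\begin{proof}
All indices in this proof lie in $I_Z$. We may assume that $M:=\sum_km_k'$ is positive, so that $\dim W_Z=2$. The product $\prod_k\alpha_k^{m_k-m_k'}$ divides every element of $W_Z$. Dividing by it turns $W_Z$ into a space $W'$, and $g_k$ into a multiple $g_k'$ of $\alpha_k^{m_k'+1}$. If $m_i'>0$, then $m_i-m_i'=j_i(Z)$, so the space $W'|_{H_i}$ has dimension one. Let $\tau_i'+1$ be the order along $Z$ of a generator of it. Then
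$$\tau_i(Z)=\tau_i'+\sum_{k\ne i}(m_k-m_k').$$
After substituting this, the assertion becomes
\begin{equation}\label{eq:reduced}
\sum_im_i'\tau_i'\ \ge\ \sum_{i,k}m_i'm_k'(1-c_{ik}^2).
\end{equation}
Let $P_k$ be the orthogonal projection of $W_Z$ onto $\C g_k$. The operator $T=\sum_km_k'P_k$ has trace $M$. If $\lambda\geq M/2$ is its larger eigenvalue, then the right side of \eqref{eq:reduced} is
$$(\tr T)^2-\tr(T^2)=2\lambda(M-\lambda)\le M^2/2 .$$

Let $q$ be the least order along $Z$ of an element of $W'$. Then $\tau_i'\ge q-1$ whenever $m_i'>0$. So \eqref{eq:reduced} holds if $q-1\ge M/2$, and we assume from now on that $q-1<M/2$.

Choose coordinates such that $Z=\{y_1=y_2=0\}$. Take the component of degree $q$ in $y_1,y_2$, and substitute general constants for the remaining variables. This defines a non-zero linear map $\pi:W'\to\C[y_1,y_2]_q$, and $\pi(g_k')$ is divisible by $\alpha_k^{m_k'+1}$ for each $k$. Suppose that $\pi$ is injective. Two linearly independent binary forms of the same degree have non-zero Jacobian. The Jacobian of a basis of $\pi(W')$ has degree $2q-2$ and is divisible by every $\alpha_k^{m_k'}$. This gives $2q-2\ge M$, contrary to our assumption.

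Thus both the kernel and the image of $\pi$ are lines. Let $C=\{k\mid\pi(g_k')=0\}$ and $\mu=\sum_{k\in C}m_k'$. Then $C\ne I_Z$, and a generator of $\pi(W')$ is divisible by $\alpha_k^{m_k'+1}$ for all $k\notin C$. Hence $q-1\ge M-\mu$. It follows that $\mu>M/2$, and that $\tau_i'\ge M-\mu$ whenever $m_i'>0$.

A generator of $\ker\pi$ is divisible by $\prod_{k\in C}\alpha_k^{m_k'+1}$. If $i\notin C$ and $m_i'>0$, then this generator and $g_i'$ span $W'$, so its restriction to $H_i$ generates $W'|_{H_i}$. Hence $\tau_i'\ge\mu$ for such $i$. Altogether
$$\sum_im_i'\tau_i'\ge\mu(M-\mu)+(M-\mu)\mu.$$
Finally, the $g_k$ with $k\in C$ are proportional, so that $\lambda\ge\mu>M/2$. Thus $\lambda(M-\lambda)\le\mu(M-\mu)$, and \eqref{eq:reduced} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:system}]
We use induction on $\rho$. If $d=0$, then all $m_i$ vanish and $W$ consists of linear forms. If $\rho=1$, then a generator of $W$ is divisible by $\prod_i\alpha_i^{m_i+1}$. The theorem is clear in these cases, and also for $\rho=0$.

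Let $d\ge1$ and $\rho\ge2$, and suppose that $|m|\ge\rho d$. We have to show that $|m|=\rho d$ and that the system is dominant. By induction, $w(U)=\sum_{g_i\in U}m_i$ is at most $d\dim U$ for every proper subspace $U$ of $W$. In particular, the $g_i$ with $m_i>0$ span $W$. So we may discard the other indices and assume that all $m_i$ are positive.

\smallskip
\noindent\emph{Case 1: $w(U)=d\dim U$ for some subspace $0\ne U\subsetneq W$.}
Let $r=\dim U$ and $J=\{j\mid g_j\in U\}$. By induction the subsystem indexed by $J$ has rank $r$ and is dominant. By Lemma \ref{lem:equal} the construction preceding Lemma \ref{lem:restrict} applies to $J$, and $U\subset\C[y]$. So we can take $e=d+1$.

By \eqref{eq:inU}, each $k\notin J$ lies in exactly one $I_Z$, namely for $Z=X\cap H_k$. Since $g_k$ has the factor $\alpha_k$ of order $0$, we have $j(Z)\le d<e$. Fix such a $Z$, arrange that $\alpha_Z=x_1$, and take $g\in W_Z\setminus U$. For every $k\in I_Z\setminus J$, the form $g_k$ is a non-zero multiple of $g$ modulo $U$, and $\partial_{x_1}$ annihilates $U$. Hence $\partial_{x_1}g$ is divisible by $\prod_{k\in I_Z\setminus J}\alpha_k^{m_k}$. The polynomial $\partial_{x_1}\ini(g)$ is non-zero and contains $x_1$ exactly to the power $\tau(Z)$. Being non-zero, it equals $\ini(\partial_{x_1}g)$. Therefore $\tau(Z)\ge\sum_{k\in I_Z\setminus J}m_k$. Now Lemma \ref{lem:restrict} gives
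$$(\rho-r)d\ \le\ |m|-rd\ \le\ \sum_Z\tau(Z)\ \le\ d\cdot\dim W/F^{d+1}\ \le\ (\rho-r)d .$$
So equality holds throughout. Hence $|m|=\rho d$, and there are $h_1,\dots,h_{\rho-r}\in W$ whose restrictions to $X$ are algebraically independent. The matrix $(\partial h_a/\partial x_b)$ then has generic rank $\rho-r$ on $X$, and so also on $V$. A basis of $U$ is algebraically independent and involves only $y$. Together with the $h_a$ it has a block triangular Jacobian matrix of rank $\rho$. Thus the system is dominant.

\smallskip
\noindent\emph{Case 2: $w(U)<d\dim U$ for all subspaces $0\ne U\subsetneq W$.}
Put $\kappa=|m|/\rho\ge d$. Equip $W$ with the inner product of Lemma \ref{lem:frame}, scale the $g_i$ to be unit vectors, and define $c_{ik}$ as in Lemma \ref{lem:local}.

Fix $i$ and $1\le e\le m_i$, and let $\Pi$ be the orthogonal projection onto $F_i^e$. Taking the trace of $(\mathrm{id}-\Pi)\sum_km_kP_k$ gives
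$$\kappa\dim W/F_i^e=\sum_{g_k\notin F_i^e}m_k\big(1-\|\Pi g_k\|^2\big).$$
Since $g_i\in F_i^e$, we have $\|\Pi g_k\|\ge c_{ik}$, with equality if and only if $\Pi g_k=P_ig_k$. Hence
\begin{equation}\label{eq:frame}
\kappa\dim W/F_i^e\ \le\sum_{g_k\notin F_i^e}m_k(1-c_{ik}^2)\ =\sum_{\substack{Z\subset H_i\\ j_i(Z)<e}}\ \sum_{k\in I_Z}m_k(1-c_{ik}^2).
\end{equation}
For the last equality, let $k\in I_Z$. If $g_k$ is proportional to $g_i$, then $c_{ik}=1$. Otherwise $g_i$ and $g_k$ span $W_Z$, and then $g_k\notin F_i^e$ if and only if $j_i(Z)<e$.

Put $N=\sum_i\sum_{e=1}^{m_i}\dim W/F_i^e$. If $N=0$, then $\prod_i\alpha_i^{m_i}$ properly divides each $g_k$, so $|m|\le d<\rho d$, a contradiction. Thus $N>0$. Sum both \eqref{eq:frame} and the inequality of Lemma \ref{lem:restrict} over all pairs $(i,e)$, and compare the results by Lemma \ref{lem:local}. This yields
$$\kappa N\ \le\ \sum_Z\sum_{i\in I_Z}m_i'(Z)\sum_{k\in I_Z}m_k(1-c_{ik}^2)\ \le\ \sum_Z\sum_{i\in I_Z}m_i'(Z)\,\tau_i(Z)\ \le\ dN .$$
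Hence $\kappa=d$, that is, $|m|=\rho d$.

It remains to prove dominance. All the inequalities just used are equalities. Writing $F_i=F_i^1$, we obtain the following for all indices.
\begin{itemize}
\item[(a)] $F_i=F_i^{m_i}$, and $W|_{H_i}$ has an algebraically independent basis.
\item[(b)] If $g_l\notin F_i$, then the projection of $g_l$ to $F_i$ is $P_ig_l$. In particular, $c_{lk}=c_{li}c_{ik}$ whenever $g_l\notin F_i$ and $g_k\in F_i$.
\item[(c)] If $g_i\in F_k$ and $g_k\notin F_i$, then $c_{ik}=0$.
\end{itemize}
Here (a) comes from Lemma \ref{lem:restrict} and (b) from \eqref{eq:frame}. In the situation of (c), $g_i$ and $g_k$ span $W_Z$ for $Z=H_i\cap H_k$. So $m_i'(Z)>0$ and $m_k-m_k'(Z)>0$, and (c) follows from the vanishing of the middle term in Lemma \ref{lem:local}. We also note:
\begin{itemize}
\item[(d)] There is no subspace $0\ne U\subsetneq W$ such that every $g_k$ lies in $U$ or in $U^\perp$.
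\end{itemize}
Indeed, otherwise $|m|=w(U)+w(U^\perp)<\rho d$.

By (a) and $N>0$ we can fix an index $i$ with $F_i\ne W$. We claim that each $g_k\in F_i$ has $c_{ik}\in\{0,1\}$. Suppose that $g_k\in F_i$ and $0<c_{ik}<1$. Then $g_i\in F_k$ by (c). By (b) and (d), applied to $U=F_i$, there is some $g_l\notin F_i$ with $c_{li}\ne0$. Note that $c_{li}<1$. By (b) we have
$$c_{lk}=c_{li}c_{ik}\ne0 .$$
If $g_l\notin F_k$, then (b) also gives $c_{li}=c_{lk}c_{ki}$, which forces $c_{ik}=1$. So $g_l\in F_k$. Two applications of (c) now show that $g_k\in F_l$ and $g_i\notin F_l$. Then (b) gives $c_{ik}=c_{il}c_{lk}=c_{il}^2c_{ik}$, which is impossible. This proves the claim.

Let $U=F_i\cap g_i^\perp$. By the claim, each $g_k\in F_i$ lies in $U$ or in $U^\perp$. By (b), all other $g_k$ lie in $U^\perp$. So (d) gives $U=0$, that is, $F_i=\C g_i$. By (a), we can therefore complete $g_i$ to a basis $g_i,h_2,\dots,h_\rho$ of $W$ such that the $h_a|_{H_i}$ are algebraically independent. If there were a non-trivial relation $R(g_i,h_2,\dots,h_\rho)=0$, we could choose $R$ not divisible by its first variable. Restricting to $H_i$ would then give a non-trivial relation among the $h_a|_{H_i}$. Hence the system is dominant.
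\end{proof}

We return to an arbitrary field $\K$ of characteristic zero.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\theta(\alpha_H)\neq0$ for all $H$. The system attached to $\theta$ has rank $\rho\le\ell$, so $|m|\le\rho d\le\ell d$ by Theorem \ref{thm:system}.

Assume (2). If $d\ge1$, then $\rho=\ell$ and the system is dominant, so $\Jac(\theta)\ne0$. If $d=0$, then each $\theta(\alpha_H)$ is a non-zero multiple of $\alpha_H$, and $\Jac(\theta)\neq0$ because $\A$ is essential. Now Lemma \ref{lem:jac} gives (1). Conversely, (1) implies $|m|=\ell d$ and $\Jac(\theta)\ne0$. The latter shows that $\theta(\alpha)\neq0$ for every non-zero linear form $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $0\ne\theta\in D(\A,m+\one)$ have degree $d+1$. Let $X$ be the intersection of all $H\in\A$ with $\theta(\alpha_H)=0$, so $X=V$ if there are none. Then $\theta$ annihilates every linear form vanishing on $X$. Hence $X\ne\{0\}$, and the system attached to $\theta$ is indexed by $\A\setminus\A_X$ and has rank $\rho\le\dim X$. Theorem \ref{thm:system} gives
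\begin{equation}\label{eq:bound}
|m|-|m_X|\le\rho d\le d\dim X .
\end{equation}
This proves (1), since $|m|-|m_X|\ge|m|\dim X/\ell$ for balanced $m$.

Now let $\A$ be irreducible, let $m$ be balanced, and suppose that $|m|=\ell d$. Then equality holds in \eqref{eq:bound}. By Theorem \ref{thm:system} and Lemma \ref{lem:equal}, the forms $\alpha_H$ with $H\notin\A_X$ span a space of dimension $\rho\le\dim X$. The remaining ones span a space of dimension $\codim X$. Together these two spaces span $V^*$, so they meet in zero. As $\A$ is irreducible and $X\neq\{0\}$, it follows that $\A_X=\emptyset$. Thus $\theta$ is $m$-universal by Theorem \ref{thm:main}.

Conversely, let $\theta$ be $m$-universal of degree $d+1$, so that $|m|=\ell d$. For any $X\in L(\A)$, the subsystem indexed by $\A_X$ has rank $\codim X$. Hence $|m_X|\le d\codim X$, and $m$ is balanced.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

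Let $\theta$ be $m$-universal. Then $\alpha\mapsto\theta(\alpha)$ is injective on $V^*$, and $\Jac(\theta)$ is a non-zero scalar multiple of $Q(\A,m)$. Part (1) of Theorem \ref{thm:local} is contained in the following more precise statement, where $X^\circ\subset V^*$ denotes the annihilator of $X$.

\begin{lemma}\label{lem:loc}
Let $X\in L(\A)$ have codimension $r\ge1$, and suppose that $\A_X$ is irreducible. Let $p\in X$ lie on no hyperplane of $\A\setminus\A_X$. Then for $0\neq\alpha\in X^\circ$ the polynomial $\theta(\alpha)$ vanishes at $p$ to order exactly $|m_X|/r+1$. The lowest terms of the Taylor expansions of these polynomials at $p$ define an $m_X$-universal derivation on $V/X$.
\end{lemma}

\begin{proof}
Filter the $r$-dimensional space $\theta(X^\circ)$ by the order of vanishing at $p$, and let $\rho_q$ be the dimension of the graded piece of order $q$. We have $\rho_0=0$. Choose a basis adapted to this filtration and extend it to a basis of $\theta(V^*)$. The Jacobian of this basis is a non-zero scalar multiple of $Q(\A,m)$, which has order $|m_X|$ at $p$. Therefore
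$$|m_X|\ge\sum_q(q-1)\rho_q .$$

Let $\B_q$ be the set of $H\in\A_X$ such that $\theta(\alpha_H)$ has order $q$ at $p$. The lowest Taylor terms of these $\theta(\alpha_H)$, together with $\alpha_H$ and $m(H)$, form a system of degree $q-1$ and of some rank $\rho_q'\le\rho_q$. By Theorem \ref{thm:system},
$$\sum_{H\in\B_q}m(H)\le(q-1)\rho_q'\le(q-1)\rho_q .$$
Summing over $q$, we see that all these inequalities are equalities. By Theorem \ref{thm:system} and Lemma \ref{lem:equal}, the $\alpha_H$ with $H\in\B_q$ span a space of dimension $\rho_q'$. These spaces together span $X^\circ$, and $\sum_q\rho_q'\le r$. So their sum is direct.

Since $\A_X$ is irreducible, $\A_X=\B_q$ for a single $q$. Then $\rho_q'=\rho_q=r$ and $|m_X|=r(q-1)$. By Lemma \ref{lem:equal} the lowest Taylor terms are polynomials on $V/X$. Hence they define a derivation $\theta_X\in D(\A_X,m_X+\one)$ of degree $q$, with $\theta_X(\alpha_H)\ne0$ for all $H\in\A_X$. It is $m_X$-universal by Theorem \ref{thm:main}.
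\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(2)]
Write $\theta(\alpha_H)=\alpha_H^{m(H)+1}h$. Let $\alpha_Y$ be a linear form on $H$ defining $Y\in\A^H$. Compute $\Jac(\theta)$ in coordinates with $x_1=\alpha_H$, divide by $x_1^{m(H)}$, and set $x_1=0$. We obtain, for a scalar $c\ne0$,
\begin{equation}\label{eq:factor}
h|_H\cdot\Jac(\theta|_H)=c\prod_{Y\in\A^H}\alpha_Y^{|m_Y|-m(H)} .
\end{equation}
We claim that for every $Y\in\A^H$
$$\alpha_Y^{m^H(Y)+1}\ \text{ divides }\ (\theta|_H)(\alpha_Y)\qquad\text{and}\qquad\alpha_Y^{|m_Y|-m(H)-m^H(Y)}\ \text{ divides }\ h|_H .$$
This is clear if $|\A_Y|=2$. Otherwise $\A_Y$ is irreducible. By Lemma \ref{lem:loc}, $m^H(Y)=|m_Y|/2$ is then an integer, and $\theta(\alpha_K)$ vanishes to order $m^H(Y)+1$ at a general point of $Y$ for every $K\in\A_Y$. Taking $K\ne H$ gives the first assertion, and taking $K=H$ gives the second.

Thus $\theta|_H\in D(\A^H,m^H+\one)$, and $Q(\A^H,m^H)$ divides $\Jac(\theta|_H)$. By \eqref{eq:factor} and the second assertion, the quotient is a non-zero constant. So $\theta|_H$ is $m^H$-universal, and $|m^H|=(\ell-1)(\deg\theta-1)=(\ell-1)|m|/\ell$.
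\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Braid arrangements}
Here $V$ is the quotient of $\K^{\ell+1}$ by the diagonal. The integrals in the next proof are those used by Feigin, Wang, and Yoshinaga \cite[\S2]{FWY} to construct bases for multi-braid arrangements. They go back to the theory of quasi-invariants, see \cite{BM}.

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Write $m_{ij}=m(H_{ij})$. Suppose first that $m_{ij}=a_i+a_j$, and put $d=\sum_ka_k$, so that $|m|=\ell d$. The formula
$$\theta(x_i-x_j)=\int_{x_j}^{x_i}\prod_{k=1}^{\ell+1}(t-x_k)^{a_k}\,dt$$
defines a derivation of degree $d+1$ on $V$. Substituting $t=x_j+s(x_i-x_j)$ turns the integral into
$$\pm(x_i-x_j)^{m_{ij}+1}\int_0^1s^{a_j}(1-s)^{a_i}\prod_{k\ne i,j}\big(x_j-x_k+s(x_i-x_j)\big)^{a_k}\,ds .$$
The last integral is non-zero, as one sees by setting $x_i=x_j$. So $\theta$ is $m$-universal by Theorem \ref{thm:main}.

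Conversely, suppose that an $m$-universal derivation exists. By Theorems \ref{thm:local}(1) and \ref{thm:exist}(2), each localization of type $A_2$ is balanced and has even total multiplicity. Hence
$$a_i^{jk}=\tfrac12(m_{ij}+m_{ik}-m_{jk})$$
is a non-negative integer for distinct $i,j,k$. Next consider the localization of type $A_3$ on four indices $i,j,k,l$, and let $M$ be its total multiplicity. It admits a universal derivation. Applying Theorem \ref{thm:local}(2) to it and to $H_{ij}$ gives
$$\tfrac23M=\tfrac12(m_{ij}+m_{ik}+m_{jk})+\tfrac12(m_{ij}+m_{il}+m_{jl})+m_{kl}=\tfrac12(M+m_{ij}+m_{kl}).$$
So $m_{ij}+m_{kl}=M/3$. By symmetry $m_{ik}+m_{jl}=m_{il}+m_{jk}$, which says that $a_i^{jk}=a_i^{jl}$. Thus $a_i=a_i^{jk}$ does not depend on $j$ and $k$, and $a_i+a_j=m_{ij}$.
\end{proof}

On an irreducible arrangement an $m$-universal derivation is unique up to a scalar \cite[Cor.~2.8]{AMRW}. So these integrals give all universal derivations on $\A$. They also show that the bounds in Theorems \ref{thm:main} and \ref{thm:exist} are attained for infinitely many multiplicities in every rank.

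\begin{example}\label{ex:red}
Take $\ell=3$ and $(a_1,a_2,a_3,a_4)=(2,2,1,1)$. The localization at $X=H_{12}\cap H_{34}$ has exponents $(4,2)$. These are unequal, so it has no $m_X$-universal derivation. Hence irreducibility is needed in Theorem \ref{thm:local}(1).
\end{example}

\subsection{Rank two and simple arrangements}

\begin{example}\label{ex:ranktwo}
Let $\ell=2$ and $|\A|\ge3$, and suppose that $m+\one$ is balanced with exponents $d_1<d_2$. Let $0\neq\theta\in D(\A,m+\one)$ have degree $d_1$. If $\theta(\alpha_H)=0$ for some $H$, then $\theta$ is divisible by $\prod_{K\neq H}\alpha_K^{m(K)+1}$. This has degree at least $|m+\one|/2>d_1$, which is impossible. So Theorem \ref{thm:main} applies. As $d_1+d_2=|m|+|\A|$, it says that $d_2-d_1\le|\A|-2$, with equality exactly when $\theta$ is $m$-universal. This recovers \cite[Thm.~0.1]{A} and the sufficiency part of \cite[Thm.~1.3]{AMRW}.
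\end{example}

Through Ziegler restrictions, the bound also applies to $D(\A)=D(\A,\one)$. Let $\theta_E$ be the Euler derivation.

\begin{corollary}\label{cor:simple}
Let $\ell\ge2$ and $H\in\A$. Suppose that the multiplicity $Y\mapsto|\A_Y|-2$ on $\A^H$ is balanced. Then every homogeneous $\theta\in D(\A)\setminus S\theta_E$ satisfies
$$\deg\theta\ge1+\frac{|\A|-|\A^H|-1}{\ell-1}.$$
\end{corollary}

\begin{proof}
After subtracting a multiple of $\theta_E$ and dividing by a power of $\alpha_H$, we may assume that $\theta(\alpha_H)=0$ and $\theta|_H\ne0$. By \cite{Z}, $\theta|_H$ then lies in $D(\A^H,z)$, where $z(Y)=|\A_Y|-1$. Apply Theorem \ref{thm:exist}(1) to $z-\one$, noting that $|z-\one|=|\A|-1-|\A^H|$.
\end{proof}

In type $A_\ell$ this bound is $2$. In type $B_\ell$, with $H$ a coordinate hyperplane, it is $3$. Both values are attained.

\subsection{The $X_3$ family}

\begin{example}\label{ex:X3}
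For $\lambda\ne0,1$ let $\A_\lambda$ be defined by $xyz(x-y)(y-z)(x-\lambda z)$. All these arrangements have the same intersection lattice. Fix $d\geq1$, and let $m$ be $d$ on the coordinate planes and $0$ on the other three planes. Then $m$ is balanced and $|m|=3d$. An element of $D(\A_\lambda,m+\one)$ of degree $d+1$ has the form
$$c_1x^{d+1}\partial_x+c_2y^{d+1}\partial_y+c_3z^{d+1}\partial_z,\qquad c_1=c_2=c_3,\quad c_1\lambda^{d}=c_3 .$$
By Theorem \ref{thm:exist}, an $m$-universal derivation exists if and only if $\lambda^d=1$. So existence is not determined by $L(\A)$ and $m$.

The characteristic polynomial of $\A_\lambda$ is $(t-1)(t^2-5t+7)$, so $\A_\lambda$ is not free, by Terao's factorization theorem \cite{OT}. Thus \cite[Problem~4.9]{AMRW}, which asks for a non-free arrangement with a non-Euler universal derivation, has a positive answer if $m$ is allowed to vanish on some hyperplanes. Since $\A_{-1}$ is isomorphic to the arrangement $X_3$, the non-existence statement \cite[Thm.~1.7]{AMRW} should be read as one about positive multiplicities.
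\end{example}

\section{Open problems}\label{sec:open}

For positive multiplicities we have not been able to settle \cite[Problem~4.9]{AMRW}.

\begin{problem}
Suppose that $m(H)>0$ for all $H\in\A$ and that an $m$-universal derivation exists. Is $\A$ free?
\end{problem}

Theorem \ref{thm:exist} decides existence for any given irreducible multiarrangement, but it does not list the cases in which the answer is positive. For $\ell=2$ and $\K=\C$, a universal derivation defines a rational map of the projective line which fixes each of its critical points. Such maps are studied in \cite{CGNPP}. In higher rank, the equations $\ell\,|m^H|=(\ell-1)|m|$ of Theorem \ref{thm:local} say that $m$ lies in the kernel of the Hirzebruch quadratic form of \cite{BP1}. So the next problem is closely related to the classification problem posed there.

\begin{problem}
List the irreducible arrangements of rank at least three which admit an $m$-universal derivation for some positive multiplicity $m$.
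\end{problem}

\end{document}
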